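# From Reversed Critical Pair Closings to Confluence of Left-Linear Term Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A left-linear term rewrite system is confluent if, in every critical pair, the inner reduct rewrites to the outer one in one parallel step. Whether this direction may be reversed is Problem 13 of the RTA list of open problems. We show that each critical pair may be closed in either direction, even by a multistep, and that overlays may be closed by a valley of two multisteps. Our only proviso is that no rule applies in the part of an inner left-hand side that sticks out of the outer one. For closings by single steps, it suffices instead that no ground term is copied. Both results also hold for commutation. The unrestricted problem remains open.

## 1 Introduction

Confluence ensures that the result of a computation does not depend on the order of evaluation. For term rewrite systems (TRSs) that may not terminate, the classical criteria restrict the steps that close a critical pair. Huet [7] proved that a left-linear TRS is confluent if the inner reduct of every critical pair rewrites to the outer reduct in one parallel step. Toyama [15] relaxed the condition for overlays, and van Oostrom [10] replaced parallel steps by multisteps. Gramlich [5] and Okui [9] extended the approach to overlaps of several redexes at once.

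In 1991, Lévy asked what happens if the direction in Huet's criterion is reversed, or is chosen separately for each critical pair [2, Problem 13]. The difficulty is that a reversed closing moves a step from one side of a peak to the other. So parallel steps and multisteps lose the diamond property.

The closest earlier results are due to Oyamaguchi and Ohta [12,13]. They prove confluence when the positions of the closing redexes are restricted relative to the position of the overlap. Another line of work reduces confluence to that of a subsystem which closes the critical pairs [6,11,14]. In [6], the duplicating rules of this subsystem must terminate relative to the whole TRS.

We give two criteria that have neither of these restrictions.

- The first (Thm. 8) allows multisteps in either direction together with Toyama's relaxation for overlays. It applies to all *chain-free* TRSs, with arbitrary duplicating, erasing, and collapsing rules. As far as we know, no earlier criterion combines reversed closings with multisteps and multistep valleys.
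- The second (Thm. 13) does not restrict the overlaps at all. It answers Lévy's questions on single steps whenever the closing steps copy no ground term.

We fall short of a full solution of Problem 13. Our results answer Lévy's three questions for chain-free TRSs, and the last two also for the second class.

Both proofs annotate only one side of a peak, and then push a single step of the other side through the annotated rewrite sequence. The first annotation is a variant of the labels of Hyland and Wadsworth [8,16], which are also related to match-bounds [4]. The second resembles the blocked positions of basic narrowing [17].

Sect. 2 recalls the known criteria, and Sect. 3 introduces labeled rewriting. Sect. 4 presents the first criterion. In Sect. 5 we remove chain-freeness for single steps. Full proofs are given in App. A.

## 2 Preliminaries

We use the standard notions of term rewriting [1,18]. TRSs may be infinite. For every rule $\ell\to r$, the term $\ell$ is not a variable and contains all variables of $r$. Throughout, $\mathcal R$ and $\mathcal S$ are left-linear TRSs over the same signature. They *commute* if $s\to_{\mathcal R}^* t$ and $s\to_{\mathcal S}^* s'$ imply $t\to_{\mathcal S}^* w$ and $s'\to_{\mathcal R}^* w$ for some $w$. So $\mathcal R$ is confluent iff it commutes with itself.

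A *redex* is given by a position $p$ and a rule $\ell\to r$ that applies there. Its *pattern* consists of the positions $p.q$ where $q$ is a function position of $\ell$. Contracting it *creates* the function symbols of $r$. Every other symbol of the result is a *descendant* of a symbol outside the pattern.

A *multistep* $\to^\circ$ contracts a possibly empty set of redexes with pairwise disjoint patterns, from the inside out. It is a *parallel step* $\to^\parallel$ if these redexes are at parallel positions.

An *overlap* consists of an *outer* rule $\ell_1\to r_1$, a variable-disjoint *inner* rule $\ell_2\to r_2$, and a function position $\pi$ of $\ell_1$ such that $\ell_1|_\pi$ and $\ell_2$ have an mgu $\sigma$. Its *source* is $u=\ell_1\sigma$. Its *outer reduct* is $r_1\sigma$ and its *inner reduct* is $u[r_2\sigma]_\pi$. It is an *overlay* if $\pi=\varepsilon$.

If one rule is from $\mathcal R$ and the other from $\mathcal S$, we speak of a *critical peak* and write $a\leftarrow_{\mathcal R}u\to_{\mathcal S}b$, whichever rule is the outer one. By left-linearity, $u$ is linear and its function positions are the union of the two patterns. Any $\mathcal R$-redex and $\mathcal S$-redex with intersecting patterns form an instance of a critical peak in some context.

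**Theorem 1 (Forward Closings, [7,10,15]).** *$\mathcal R$ is confluent if the two reducts of every overlay have a common $\to^\circ$-reduct, and in every other overlap the inner reduct rewrites to the outer one by a multistep.*

Let $t$ be the inner and $s$ the outer reduct. Lévy asked whether confluence also follows if all overlaps satisfy

1. $s\to^\parallel t$, or if all satisfy
2. $s\to^= t$, or if all satisfy
3. $s\to^= t$ or $t\to^= s$.

Valleys cannot be allowed for all overlaps, as a ground variant of Lévy's example from [7] shows.

**Counterexample 2 (Valleys Do Not Suffice).** Let $\mathcal R_1$ have the rules
$$\begin{array}{llll}
\mathsf a\to\mathsf c, & \mathsf f(\mathsf a,\mathsf a)\to\mathsf g(\mathsf b,\mathsf b), & \mathsf f(\mathsf c,\mathsf a)\to\mathsf f(\mathsf a,\mathsf a), & \mathsf f(\mathsf a,\mathsf c)\to\mathsf f(\mathsf a,\mathsf a),\\
\mathsf b\to\mathsf d, & \mathsf g(\mathsf b,\mathsf b)\to\mathsf f(\mathsf a,\mathsf a), & \mathsf g(\mathsf d,\mathsf b)\to\mathsf g(\mathsf b,\mathsf b), & \mathsf g(\mathsf b,\mathsf d)\to\mathsf g(\mathsf b,\mathsf b).
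\end{array}$$
Up to symmetry, the non-trivial critical pairs are $(\mathsf f(\mathsf c,\mathsf a),\mathsf g(\mathsf b,\mathsf b))$ and $(\mathsf f(\mathsf c,\mathsf c),\mathsf f(\mathsf a,\mathsf a))$. Each has a common $\to^\parallel$-reduct. But $\mathsf f(\mathsf a,\mathsf a)$ has the two normal forms $\mathsf f(\mathsf c,\mathsf c)$ and $\mathsf g(\mathsf d,\mathsf d)$.

## 3 Labeled Term Rewriting

We use labels to record how much rewriting with $\mathcal R$ may still happen at a symbol. Labels are ignored at positions that can never become a redex.

**Definition 3 (Live Position).** A term is *stable* if none of its $\to^*_{\mathcal R\cup\mathcal S}$-reducts is an instance of a left-hand side of $\mathcal R\cup\mathcal S$. A position is *live* if the subterm at this position is not stable.

The position of a redex is live. After a step, the subterm at a descendant is the original subterm or a reduct of it. Hence:

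(D) If a descendant is live, then the symbol it descends from was live.

**Definition 4 (Labeled Step, Cover).** In a *labeled term* $M$, each occurrence of a function symbol carries a natural number. The underlying term is $|M|$.

A step $M\Rightarrow_k M'$ of *level* $k\in\mathbb N$ contracts an $\mathcal R$-redex whose live pattern positions all have labels greater than $k$. Created symbols get the label $k$, and descendants keep their labels.

$M$ *covers* a term $t$ if $M\Rightarrow^*W$ and $t\to^*_{\mathcal S}|W|$ for some $W$, where the steps may have any levels.

We write $M\sqsubseteq N$ if $|M|=|N|$ and, at every live position, the label in $M$ is at most the label in $N$. By (D), a labeled step from $M$ can then be repeated from $N$, and the results are again related by $\sqsubseteq$. This yields the following lemma.

**Lemma 5 (Monotonicity).** *If $M$ covers $t$ and $N\Rightarrow^*N'\sqsupseteq M$, then $N$ covers $t$.*

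## 4 Closing Critical Pairs in Either Direction

Our closing condition contains the condition of Thm. 1 and all three of Lévy's conditions.

**Definition 6 (Either-Way Closed).** $(\mathcal R,\mathcal S)$ is *either-way closed* if every critical peak $a\leftarrow_{\mathcal R}u\to_{\mathcal S}b$ satisfies the following:

- If it is an overlay, then $a\to^\circ_{\mathcal S}v$ and $b\to^\circ_{\mathcal R}v$ for some $v$.
- Otherwise, $a\to^\circ_{\mathcal S}b$ or $b\to^\circ_{\mathcal R}a$.

Next, we exclude one way in which three redexes can overlap.

**Definition 7 (Chain-Free).** The *overhang* of an overlap consists of the positions in the inner pattern that are not in the outer pattern. $(\mathcal R,\mathcal S)$ is *chain-free* if, for every critical peak with source $u$ and every position $q$ of its overhang, $u|_q$ does not unify with a renamed left-hand side of $\mathcal R\cup\mathcal S$.

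In an overlay, each rule also occurs as the inner one, so both overhangs are restricted. Chain-freeness allows any number of overlaps inside the same left-hand side, also nested ones. It does not constrain right-hand sides.

**Theorem 8 (From Either-Way Closedness to Commutation).** *If $(\mathcal R,\mathcal S)$ is either-way closed and chain-free, then $\mathcal R$ and $\mathcal S$ commute.*

*Proof Sketch.* We label the start term so that it covers the end of a given $\mathcal R$-sequence. Then we contract one $\mathcal S$-redex and give the created symbols a label that exceeds all live labels of its pattern. We show that the result still covers the same term.

Suppose the $\mathcal S$-redex overlaps the first $\mathcal R$-step. If the closing uses $\mathcal R$, the raised label pays for the inserted steps. If it uses $\mathcal S$, the new $\mathcal S$-redexes are smaller in a well-founded order. The labels that they require were freed by the $\mathcal R$-step that has disappeared. Only the labels in the overhang escape this comparison, and by chain-freeness they are irrelevant. ∎

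**Corollary 9 (Confluence).** *Let $(\mathcal R,\mathcal R)$ be chain-free. Then $\mathcal R$ is confluent if the reducts of every overlay have a common $\to^\circ$-reduct, and in every other overlap one reduct rewrites to the other by a multistep. In particular, each of Lévy's three conditions implies confluence of $\mathcal R$.*

For finite TRSs, these conditions are decidable. Ground TRSs are chain-free, so by Counterex. 2 the valleys cannot be extended to the other overlaps.

**Example 10.** Let $\mathcal R_2$ have the rules
$$\begin{array}{lll}
\mathsf f(\mathsf g(x))\to\mathsf f(\mathsf h(\mathsf d(\mathsf e(x)))), & \mathsf d(x)\to\mathsf c(x,x), & \mathsf k(x)\to\mathsf d(\mathsf e(x)),\\
\mathsf g(\mathsf s(x))\to\mathsf h(\mathsf c(\mathsf s(x),\mathsf s(x))), & \mathsf e(x)\to x, & \mathsf k(x)\to\mathsf c(\mathsf e(x),x),\\
\mathsf o\to\mathsf k(\mathsf o).
\end{array}$$
The source $\mathsf f(\mathsf g(\mathsf s(x)))$ has the outer reduct $\mathsf f(\mathsf h(\mathsf d(\mathsf e(\mathsf s(x)))))$. This term rewrites to the inner reduct by a multistep, but not by a parallel step. Both closing redexes lie strictly below the overlap. The inner reduct is a normal form, so Thm. 1 does not apply.

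The reducts of the overlay of the $\mathsf k$-rules have the common $\to^\circ$-reduct $\mathsf c(x,x)$. The duplicating closing rule for $\mathsf d$ can be used infinitely often when starting from $\mathsf o$. The only overhang is $\mathsf s(x)$, which unifies with no left-hand side. So $\mathcal R_2$ is confluent by Cor. 9.

## 5 Improving Applicability

Chain-freeness fails already for the rule $\mathsf f(\mathsf f(x))\to\mathsf f(x)$. In Sect. 5.1 we drop it for closings by single steps, and Sect. 5.2 combines the criteria.

### 5.1 Removing Chain-Freeness by Freezing

A step with the rule $\ell\to r$ and the matcher $\tau$ *copies* $x\tau$ for every variable $x$ that occurs more than once in $r$.

**Example 11.** Consider the TRS with the rules
$$\mathsf p(x)\to\mathsf q(x),\qquad \mathsf p(x)\to\mathsf c(x,x),\qquad \mathsf q(x)\to\mathsf c(x,x).$$
Its overlay is closed by a step that copies $x$. This duplication is inherited from the second rule, which copies $x$ as well.

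In contrast, the overlay of $\mathsf k\to\mathsf q(\mathsf o)$ and $\mathsf k\to\mathsf c(\mathsf o,\mathsf o)$ is closed by a step that copies the ground term $\mathsf o$. Here, neither of the overlapping rules is duplicating.

We permit the first kind of duplication and exclude the second.

**Definition 12 (Singly Closed).** $(\mathcal R,\mathcal S)$ is *singly closed* if every critical peak $a\leftarrow_{\mathcal R}u\to_{\mathcal S}b$ satisfies one of the following:

1. $a\to^=_{\mathcal S}v$ and $b\to^*_{\mathcal R}v$ for some $v$, where the $\mathcal R$-steps use right-linear rules.
2. $b\to_{\mathcal R}a$ by a step that copies no ground term.

The first alternative is the closing form of Huet's strong closedness [7].

**Theorem 13 (From Single Closedness to Commutation).** *If $(\mathcal R,\mathcal S)$ is singly closed, then $\mathcal R$ and $\mathcal S$ commute.*

*Proof Sketch.* We consider $\mathcal R$-sequences in which every duplicating step freezes a subterm that contains all copies, so that later steps cannot touch them. An $\mathcal S$-redex that is pushed through such a sequence either stays a single redex or ends up in a frozen subterm. Thus, induction on the length of the sequence suffices. If a closing step copies a non-ground term, its copies lie in a subterm that was frozen anyway. ∎

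**Corollary 14 (Closings by Single Steps).** *$\mathcal R$ is confluent if, in every overlap, the two reducts are equal or one rewrites to the other by a single step that copies no ground term.*

The two theorems are incomparable. Adding $\mathsf f(\mathsf f(x))\to\mathsf f(x)$ to the first TRS of Ex. 11 yields a TRS where only Thm. 13 applies. For $\mathcal R_2$ from Ex. 10, only Thm. 8 applies.

### 5.2 Combining the Criteria

The union of two confluent commuting TRSs is confluent by the Hindley–Rosen lemma [18]. Def. 6, 7, and 12 only concern peaks *between* the two TRSs, which gives the following.

**Corollary 15 (Unions).** *If $\mathcal R$ and $\mathcal S$ are confluent and $(\mathcal R,\mathcal S)$ satisfies the assumptions of Thm. 8 or Thm. 13, then $\mathcal R\cup\mathcal S$ is confluent.*

For example, confluence of $\mathcal R$ may be shown by Thm. 1, which needs no chain-freeness, and confluence of $\mathcal S$ by Cor. 9.

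## 6 Conclusion

We showed that for chain-free left-linear TRSs, the direction of the closings in Thm. 1 can be chosen freely. For single steps, chain-freeness can be traded for the absence of ground copying.

Problem 13 itself remains open, but our results locate its difficulty. A counterexample to any of Lévy's three conditions must have an overhang that is overlapped again. For the conditions on single steps, it must also have a non-trivial critical pair whose one-step closings all copy a ground term. We also leave open whether Thm. 8 holds without chain-freeness.

## A Proofs

If a term is written as $C[c\theta]$, its *skeleton* is the set of positions of the function symbols of $c$. For a critical peak $a\leftarrow_{\mathcal R}u\to_{\mathcal S}b$, every function symbol of $a$ is created by the $\mathcal R$-step or descends from the pattern of the $\mathcal S$-redex. The symmetric statement holds for $b$.

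### A.1 Proof of Thm. 8

Let $(\mathcal R,\mathcal S)$ be either-way closed and chain-free.

**Lemma 16 (Overhangs Are Stable).** *Let $c$ be the outer reduct of a critical peak. Then every live skeleton position of $C[c\theta]$ is created by the outer step.*

*Proof.* At any other skeleton position, the subterm is an instance of $u|_q$ for a position $q$ of the overhang. The outer pattern is closed under prefixes, so all function positions of $u$ below $q$ are in the overhang as well. By chain-freeness, no instance of $u|_q$ has a redex at a function position of $u|_q$. As $u|_q$ is linear, every reduct of such an instance is again an instance of $u|_q$. So it is stable. ∎

Let $Y$ be an $\mathcal S$-redex in a labeled term $M$. Its *height* is the largest label at a live position of its pattern. If the height is $h$, then $M/Y$ results from contracting $Y$ and giving the label $h+1$ to the created symbols. Descendants keep their labels.

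For a function position $q$, let $\lambda_M(q)$ be the multiset of labels on the path from the root to $q$, including $q$. The *weight* of $Y$ is the multiset
$$\omega(M,Y)=\{\lambda_M(q)\mid q\text{ is a live position in the pattern of }Y\}.$$
We compare the $\lambda_M(q)$ by the multiset extension of $>$, and weights by the multiset extension of this order. Both orders are well founded [3].

**Lemma 17 (Multisteps on Skeletons).** *Let $N=C[c\theta]$ be labeled, and let $\Lambda(N)$ be the multiset of all $\lambda_N(q)$ for live skeleton positions $q$.*

*(a) If $c\to^\circ_{\mathcal R}d$ and all live skeleton labels of $N$ are greater than $j$, then $N\Rightarrow^*C[d\theta]$, where all live skeleton labels of the result are at least $j$.*

*(b) If $c\to^\circ_{\mathcal S}d$ and all live skeleton labels of $N$ are at most $j$, then $N/Y_1/\cdots/Y_m=C[d\theta]$ for suitable redexes $Y_i$, where all live skeleton labels of the result are at most $j+1$. When $Y_i$ is contracted, its weight is a sub-multiset of $\Lambda(N)$.*

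*In both cases, the labels in $C$ and $\theta$ are unchanged.*

*Proof.* Contract the redexes of the multistep from the inside out. When a redex is contracted, its pattern and the path above it still carry the positions and labels they had in $N$. By (D), its live pattern positions were live in $N$.

So in (a) it can be contracted at level $j$. In (b), its height is at most $j$ and its weight is a sub-multiset of $\Lambda(N)$. Finally, every live skeleton symbol of the result is created by one of these steps or, by (D), descends from a live skeleton symbol of $N$. ∎

**Lemma 18 (Strip Lemma).** *If $M$ covers $t$ and $Y$ is an $\mathcal S$-redex in $M$, then $M/Y$ covers $t$.*

*Proof.* Let $M\Rightarrow^nW$ with $t\to^*_{\mathcal S}|W|$. We use lexicographic induction on $(\omega(M,Y),n)$. If $n=0$, then $t\to^*_{\mathcal S}|M|\to_{\mathcal S}|M/Y|$ and we are done.

Otherwise, let the first step $M\Rightarrow_kM_1$ contract the redex $X$ at position $q$. Then $M_1$ covers $t$ using $n-1$ steps. Let $Y$ have position $p$ and height $h$. Since $q$ is live, its label is greater than $k$. We use Lemma 5 without further mention.

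**Case 1: $X$ is parallel to $Y$, or lies in the instance of a variable of $Y$'s rule.** Then $Y$ is a redex of $M_1$. The labels on its pattern and above it are unchanged. By (D), its weight and height have not increased. So $M_1/Y$ covers $t$ by the induction hypothesis. Contracting all copies of $X$ in $M/Y$ at level $k$ yields a term $\sqsupseteq M_1/Y$.

**Case 2: $Y$ lies in the instance of a variable of $X$'s rule.** Then $M_1$ contains parallel copies $Y_1,\dots,Y_m$ of $Y$, each of height $h$. On the path to a pattern position of a copy, the labels of $X$'s pattern have been replaced by finitely many labels $k$. The removed labels include the one at $q$. So each copy has a smaller weight than $Y$.

Contracting one copy does not change the weight of the others. Thus, $m$ uses of the induction hypothesis show that $M_1/Y_1/\cdots/Y_m$ covers $t$. By left-linearity and (D), $M/Y$ rewrites to this term by contracting $X$ at level $k$.

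**Case 3: The patterns of $X$ and $Y$ intersect.** There is a critical peak $a\leftarrow_{\mathcal R}u\to_{\mathcal S}b$ with
$$M=C[u\theta],\qquad M_1=C[a\theta],\qquad M/Y=C[b\theta],$$
where $C$ and $\theta$ carry the same labels in all three terms. The position of the inner redex is live and belongs to both patterns. Hence $k<h$.

We show below that $\Lambda(M_1)<\omega(M,Y)$. Then the induction hypothesis applies to each contraction in Lemma 17(b) for $N=M_1$, so the resulting term covers $t$.

*Case 3.1: $q\le p$.* By Lemma 16, every live skeleton position of $M_1$ is created by $X$ and has the label $k$. Its multiset $\lambda$ results from $\lambda_M(q)$ by replacing the label at $q$ with copies of $k$. So it is smaller than $\lambda_M(p)$, which is an element of $\omega(M,Y)$. Hence $\Lambda(M_1)<\omega(M,Y)$.

A live skeleton symbol of $M/Y$ is created by $Y$ or, by (D), descends from a live pattern position of $X$. In both cases, its label is greater than $k$. There are three kinds of closings.

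- Let $q<p$ and $a\to^\circ_{\mathcal S}b$. By Lemma 17(b) with $j=k$, some labeling of $C[b\theta]$ with live skeleton labels at most $k+1$ covers $t$. This labeled term is $\sqsubseteq M/Y$.
- Let $q<p$ and $b\to^\circ_{\mathcal R}a$. By Lemma 17(a) with $j=k$, the term $M/Y$ rewrites to a term $\sqsupseteq M_1$.
- Let $q=p$, with $a\to^\circ_{\mathcal S}v$ and $b\to^\circ_{\mathcal R}v$. Here, Lemma 16 also applies with $Y$ as the outer redex. So all live skeleton labels of $M/Y$ equal $h+1\ge k+2$. By Lemma 17(b) with $j=k$, a labeling $V_1$ of $C[v\theta]$ with live skeleton labels at most $k+1$ covers $t$. By Lemma 17(a) with $j=k+1$, we have $M/Y\Rightarrow^*V_2\sqsupseteq V_1$.

*Case 3.2: $p<q$.* By Lemma 16, all live skeleton labels of $M/Y$ equal $h+1$. A live skeleton symbol of $M_1$ is created by $X$ or descends from a live pattern position of $Y$. So its label is at most $h$.

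To compare $\Lambda(M_1)$ with $\omega(M,Y)$, consider a live skeleton position of $M_1$.

- If it is not at or below $q$, then it is a live pattern position of $Y$ in $M$, with the same multiset $\lambda$.
- If it is created by $X$, then its multiset is smaller than $\lambda_M(q)$.
- Otherwise, it descends from a live pattern position $q'>q$ of $Y$. As in Case 2, its multiset is smaller than $\lambda_M(q')$.

So $\Lambda(M_1)$ results from $\omega(M,Y)$ by removing at least the elements for all positions at or below $q$, among them $\lambda_M(q)$, and adding only elements that are smaller than a removed one. Hence $\Lambda(M_1)<\omega(M,Y)$. There are two kinds of closings.

- If $a\to^\circ_{\mathcal S}b$, then Lemma 17(b) with $j=h$ yields a term that covers $t$ and is $\sqsubseteq M/Y$.
- If $b\to^\circ_{\mathcal R}a$, then by Lemma 17(a) with $j=h$, the term $M/Y$ rewrites to a term $\sqsupseteq M_1$. ∎

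*Proof of Thm. 8.* Let $s\to^n_{\mathcal R}t$ and $s\to^*_{\mathcal S}s'$. Give all symbols of $s$ the label $n$ and perform the $i$-th $\mathcal R$-step at level $n-i$. This shows that the labeled term covers $t$. Applying Lemma 18 to each $\mathcal S$-step yields a labeling of $s'$ that covers $t$. So $s'\to^*_{\mathcal R}w$ and $t\to^*_{\mathcal S}w$ for some $w$. ∎

### A.2 Proof of Thm. 13

Let $(\mathcal R,\mathcal S)$ be singly closed. Instead of a number, each occurrence of a function symbol now carries the information whether it is *frozen*. A subterm is *fully frozen* if all its function symbols are frozen.

An $\mathcal R$-step $M\Rrightarrow M_1$ with the rule $\ell\to r$ is *guarded* if the following conditions hold.

- (G1) No symbol of the pattern is frozen in $M$.
- (G2) All descendants of frozen symbols are frozen in $M_1$.
- (G3) For each variable that occurs more than once in $r$, the smallest subterm of $M_1$ that contains all copies of its instance is fully frozen.

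All other symbols of $M_1$ may be frozen or not. We define *covers* as in Def. 4, but with guarded steps.

We now write $M\sqsubseteq N$ if $|M|=|N|$ and every symbol that is frozen in $N$ is frozen in $M$. Then $M\Rrightarrow M_1$ implies $N\Rrightarrow M_1$, so Lemma 5 carries over. For an $\mathcal S$-redex $Y$, the term $M/Y$ results from contracting $Y$, where created symbols are not frozen and descendants keep their status.

**Lemma 19 (Steps in Frozen Subterms).** *Let $M=C[s_1,\dots,s_m]$ and $M'=C[s_1',\dots,s_m']$, where all $s_i$ and $s_i'$ are fully frozen and $|s_i|\to^*_{\mathcal S}|s_i'|$. If $M$ covers $t$, then so does $M'$.*

*Proof.* We use induction on the number of guarded steps. The case without steps is clear.

Let $M\Rrightarrow M_1$ be the first step. By (G1), each $s_i$ is parallel to the contracted redex or lies in the instance of one of its variables. By (G2), all copies of $s_i$ in $M_1$ are fully frozen. Let $M_1'$ result from replacing these copies by $s_i'$. By left-linearity, the same rule rewrites $M'$ to $M_1'$, and (G1)–(G3) still hold. The induction hypothesis for $M_1$ and $M_1'$ yields the claim. ∎

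**Lemma 20 (Strip Lemma for Guarded Steps).** *If $M$ covers $t$ and $Y$ is an $\mathcal S$-redex in $M$, then $M/Y$ covers $t$.*

*Proof.* We use induction on the number of guarded steps. The case without steps is as in Lemma 18. Let the first step $M\Rrightarrow M_1$ contract $X$.

**Case 1: $X$ is parallel to $Y$, or lies in the instance of a variable of $Y$'s rule.** By the induction hypothesis, $M_1/Y$ covers $t$. Contract all copies of $X$ in $M/Y$, and freeze each contractum as in $M_1$. These steps are guarded and yield a term $\sqsupseteq M_1/Y$.

**Case 2: $Y$ lies in the instance of a variable $x$ of $X$'s rule.** We distinguish three subcases.

- If $x$ is erased, then $M/Y\Rrightarrow M_1$.
- Suppose the copies of the instance of $x$ lie in one of the subterms frozen by (G3). This includes the case where $x$ is duplicated. Let $M_1'$ result from $M_1$ by contracting all copies of $Y$ and fully freezing the results. Then $M/Y\Rrightarrow M_1'$, and $M_1'$ covers $t$ by Lemma 19.
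- Otherwise, $Y$ has a single copy $Y'$ in $M_1$, outside all subterms frozen by (G3). Then $M/Y\Rrightarrow M_1/Y'$, and the induction hypothesis applies.

**Case 3: The patterns of $X$ and $Y$ intersect.** There is a critical peak $a\leftarrow_{\mathcal R}u\to_{\mathcal S}b$ such that $M$, $M_1$, and $M/Y$ have the underlying terms $C[u\theta]$, $C[a\theta]$, and $C[b\theta]$.

By (G1), no skeleton symbol of $M/Y$ is frozen. In $M/Y$, the symbols of $C$ and $\theta$ have the same status as in $M$. By (G2), each of these symbols that is frozen in $M$ is frozen at all its occurrences in $M_1$.

*Case 3.1: The peak satisfies Def. 12(1).* Let $V_1$ be $M_1$ if $a=v$. Otherwise, let $V_1=M_1/Y'$ for the redex $Y'$ of the step $a\to_{\mathcal S}v$. Then $V_1$ covers $t$, where we use the induction hypothesis in the second case.

The steps $b\to^*_{\mathcal R}v$ have their patterns in the skeleton and use right-linear rules. So they can be performed as guarded steps from $M/Y$ without freezing anything new. The result is $\sqsupseteq V_1$.

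*Case 3.2: The peak satisfies Def. 12(2).* We show that the closing step $b\to_{\mathcal R}a$ gives a guarded step $M/Y\Rrightarrow M_1$. Conditions (G1) and (G2) follow from the observations above.

For (G3), suppose that the closing step copies a subterm $w$ of $b$ to the parallel positions $\pi_1,\dots,\pi_m$ of $a$, where $m\ge2$. The term $w$ contains a variable $z$. So $z$ occurs more than once in $a$, but only once in the linear term $u$. Hence, its occurrence in $u$ lies in the instance of a variable that is duplicated by the rule of $X$.

By (G3) for the step $M\Rrightarrow M_1$, there is a position $\varphi$ of $a$ above all occurrences of $z$ such that the corresponding subterm of $M_1$ is fully frozen. Each $\pi_i$ is comparable with $\varphi$, because both are prefixes of an occurrence of $z$.

If $\pi_i\le\varphi$ held for some $i$, then all occurrences of $z$ would lie at or below $\pi_i$. This is impossible, since $z$ also occurs at or below the other, parallel positions. Hence $\varphi<\pi_i$ for all $i$. So the smallest subterm containing all copies is fully frozen in $M_1$, which proves (G3). ∎

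*Proof of Thm. 13.* Let $s\to_{\mathcal R}t$ and $s\to^*_{\mathcal S}s'$. If nothing is frozen in $s$ and everything is frozen in $t$, then the $\mathcal R$-step is guarded. So $s$ covers $t$. Applying Lemma 20 to each $\mathcal S$-step yields $s'\to^*_{\mathcal R}w$ and $t\to^*_{\mathcal S}w$ for some $w$. Commutation follows by induction on the number of $\mathcal R$-steps. ∎

*Proof of Cor. 14.* Consider a critical peak $a\leftarrow_{\mathcal R}u\to_{\mathcal R}b$. If $a\to^=_{\mathcal R}b$, then Def. 12(1) holds with $v=b$. Otherwise, Def. 12(2) holds by assumption. So Thm. 13 applies with $\mathcal S=\mathcal R$. ∎
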